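\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ce}{\coloneqq}
\newcommand{\sm}{\setminus}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\Zs}{\mathbb Z}
\newcommand{\Rs}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}

\title{Counting sum-free subsets of lattice cubes by occupancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M([n]^d)$ be the largest size of a subset of $[n]^d$ in which $x+y=z$ has no solution. Elsholtz and Rackham conjectured that there are $2^{M([n]^d)+O_d(n^{d-1})}$ such sum-free subsets. This was proved by Green and Sapozhenko for $d=1$, by Ghosal for $d=2$, and recently by Luo for all $d\ge3$. We give a short proof of Luo's theorem. We bound the expected number of points that can be added to a random set from the hard-core model, and integrate over the fugacity. The only outside input is the solution by Keevash and Lim of the linear program for $M([n]^d)$, on which Luo's proof also rests. One elementary switching and one averaging step replace the height profiles, the entropy inequality and the counting estimates for fibers.
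\end{abstract}

\section{Introduction}

For integers $a,b$, let $[a,b]$ denote the set of integers $t$ with $a\le t\le b$, and put $[n]\ce[1,n]$. A subset of the lattice cube $[n]^d$ is called \emph{sum-free} when the sum of two of its elements, equal or not, never belongs to it. We denote the largest size of such a subset by $M([n]^d)$ and the number of such subsets by $\SF([n]^d)$.

The extremal problem is well understood. It is classical that $M([n])=\lceil n/2\rceil$. In higher dimensions, the best of the stripes
\[
\{v\in[n]^d : u\le v_1+\dots+v_d<2u\}
\]
is asymptotically optimal. Elsholtz and Rackham~\cite{ER} showed this for $d=2$. Lepsveridze and Sun~\cite{LS} treated $d=3,4$ by means of a linear program for the sizes of one-dimensional fibers. Keevash and Lim~\cite{KL} solved that program for all $d\ge3$, and so determined $M([n]^d)$ to within $O_d(n^{d-1})$.

For the counting problem, the subsets of one largest sum-free set give
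\begin{equation}\label{equ::lower}
\SF([n]^d)\ge2^{M([n]^d)}.
\end{equation}
Cameron and Erd\H{o}s~\cite{CE} conjectured that for $d=1$ this is sharp up to a constant factor, which was confirmed by Green~\cite{Green} and by Sapozhenko~\cite{Sap}. Elsholtz and Rackham~\cite{ER} predicted that in dimension $d$ the exponent in~\eqref{equ::lower} is correct up to $O_d(n^{d-1})$. Ghosal~\cite{Gho} proved this for $d=2$ and obtained the error $o(n^d)$ in general. The other cases were settled by Luo~\cite{Luo}, whose theorem we reprove here.

\begin{theorem}[Luo]\label{thm::main}
If $d\ge3$ is fixed, then
\[
\SF([n]^d)=2^{M([n]^d)+O_d(n^{d-1})}.
\]
\end{theorem}

Luo's proof, the only earlier one we know of, classifies sum-free sets by a profile that records the lowest or highest point of each fiber. The sets with a given profile are counted using a one-dimensional estimate of Ghosal, Zhao's bipartite swapping lemma and the Madiman--Tetali entropy inequality. The profiles are then counted through their second differences. Both steps need properties of the Keevash--Lim dual weights that have to be extracted from their construction.

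Our proof uses none of these steps, and it needs only the value of the linear program. We choose a set $S$ with probability proportional to $\lambda^{|S|}$, where $0<\lambda\le1$, and study the set $A$ of points that can be added to $S$. A switching shows that the expected fiber sizes of $A$ nearly satisfy the constraints of the program, once each constraint is averaged over its nearby translates. It follows that
\begin{equation}\label{equ::available}
\E|A|\le M([n]^d)+O_d\bigl(\lambda^{-2/d}n^{d-1}\bigr).
\end{equation}
For $d\ge3$ the error is integrable in $\lambda$, and integrating gives Theorem~\ref{thm::main}.

Counting by integration over $\lambda$ is the occupancy method of Davies, Jenssen, Perkins and Roberts~\cite{DJPR}. It was applied to hypergraphs by Cohen, Perkins, Sarantis and Tetali~\cite{CPST}, and more recently in~\cite{CFGY}. Switching is a standard way to compare probabilities in such models. Our pigeonhole step is a counting form of the three-fiber inequality of Lepsveridze and Sun~\cite[Lemma~2.3]{LS}. The idea that translated triples of fibers lead to the sharp error term is due to Ghosal~\cite{Gho} and is central in~\cite{Luo}. In those papers, bounded translations control the profile. Here the translations have length about $\lambda^{-2/d}$ and serve to give each point many representations as a sum.

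In Section~\ref{sec::setup} we set up the notation and deduce Theorem~\ref{thm::main} from two propositions. Section~\ref{sec::KL} states what we take from Keevash and Lim. The two propositions are proved in Sections~\ref{sec::local} and~\ref{sec::average}, and Section~\ref{sec::concluding} contains a bound for sets of a given size and other remarks.

\section{Fibers and two propositions}\label{sec::setup}

Throughout, $d\ge3$ is fixed, $n\ge1$, and $M\ce M([n]^d)$. Implicit constants depend on $d$ alone. We write $(t)_+\ce\max\{t,0\}$.

\subsection{Fibers}

For $U\subseteq\Zs^d$ and $v\in\Zs^{d-1}$, the \emph{fiber} of $U$ over $v$ is $U_v\ce\{t\in\Zs:(v,t)\in U\}$. Thus, if $U\subseteq[n]^d$, then $U_v\subseteq[n]$ for all $v$, and $U_v$ is empty unless $v\in[n]^{d-1}$. The variables and the constraints of the linear program are indexed by
\[
V\ce[0,n]^{d-1}\qquad\text{and}\qquad \T\ce\{(x,y,z)\in V^3:x+y=z\}.
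\]

\subsection{The hard-core model and available points}

A \emph{Schur triple} is a set $\{a,b,a+b\}\subseteq[n]^d$ with $a\ne b$. It has three elements, since all coordinates are positive. Let $\F$ be the family of subsets of $[n]^d$ that contain no Schur triple, and let
\[
Z(\lambda)\ce\sum_{S\in\F}\lambda^{|S|}.
\]
The family $\F$ is closed under taking subsets and includes all sum-free sets. In particular, $Z(0)=1$ and $\SF([n]^d)\le Z(1)$.

For $0<\lambda\le1$, the \emph{hard-core model} at \emph{fugacity} $\lambda$ chooses $S\in\F$ with probability $\lambda^{|S|}/Z(\lambda)$. The random set of \emph{available} points is
\[
A\ce\{p\in[n]^d:S\cup\{p\}\in\F\}.
\]
Note that $S\subseteq A$. The members of $\F$ for which a given point $p$ is available split into pairs $U$, $U\cup\{p\}$ with $p\notin U$. Hence $\Pr(p\in S)=\frac{\lambda}{1+\lambda}\Pr(p\in A)$, and summing over $p$ gives
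\begin{equation}\label{equ::derivative}
(\ln Z)'(\lambda)=\frac{\E|S|}{\lambda}=\frac{\E|A|}{1+\lambda}.
\end{equation}

\subsection{Two main propositions}

The first proposition is a three-fiber inequality for $A$. Its error decreases as we average over more ways of writing $z$ as a sum.

\begin{proposition}[Local occupancy]\label{prop::local}
Let $0<\lambda\le1$, and put $\varphi(v)\ce\E|A_v|$ for $v\in\Zs^{d-1}$. For every $z\in\Zs^{d-1}$ and every finite nonempty $X\subseteq\Zs^{d-1}$,
\[
\varphi(z)+\frac1{|X|}\sum_{x\in X}\bigl(\varphi(x)+\varphi(z-x)\bigr)\le2n+2+\frac{128}{\lambda^2|X|}.
\]
\end{proposition}

The second proposition is deterministic. It says that such averaged inequalities are almost as good as the constraints of the linear program.

\begin{proposition}[Averaging]\label{prop::average}
Let $K$ be a positive integer, and let $\varphi:\Zs^{d-1}\to\Rs$ satisfy $0\le\varphi\le n$. Suppose that
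\begin{equation}\label{equ::hypothesis}
\varphi(z)+\frac1{|X|}\sum_{x\in X}\bigl(\varphi(x)+\varphi(z-x)\bigr)\le2n+130K
\end{equation}
for every $z\in\Zs^{d-1}$ and every finite $X\subseteq\Zs^{d-1}$ with $|X|\ge K^{d-1}$. Then
\[
\sum_{v\in V}\varphi(v)\le M+O_d(Kn^{d-1}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm::main} assuming Propositions~\ref{prop::local} and~\ref{prop::average}]
Given $0<\lambda\le1$, take $K\ce\lceil\lambda^{-2/d}\rceil\le2\lambda^{-2/d}$. If $|X|\ge K^{d-1}$, then $\lambda^2|X|\ge1/K$. By Proposition~\ref{prop::local}, the function $\varphi(v)=\E|A_v|$ therefore satisfies~\eqref{equ::hypothesis}. Since $\sum_{v\in V}\varphi(v)=\E|A|$, Proposition~\ref{prop::average} gives~\eqref{equ::available}. We insert this in~\eqref{equ::derivative} and integrate. As $2/d<1$, we obtain
\begin{equation}\label{equ::partition}
\ln Z(\lambda)\le\int_0^\lambda\Bigl(\frac{M}{1+s}+O_d\bigl(s^{-2/d}n^{d-1}\bigr)\Bigr)\,\mathrm ds
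=M\ln(1+\lambda)+O_d\bigl(\lambda^{1-2/d}n^{d-1}\bigr).
\end{equation}
At $\lambda=1$ this reads $\SF([n]^d)\le Z(1)\le2^{M+O_d(n^{d-1})}$. The lower bound is~\eqref{equ::lower}.
\end{proof}

\section{The linear program bound of Keevash and Lim}\label{sec::KL}

Keevash and Lim obtain their bound on $M$ from the following statement, which consists of Lemmas~4.3 and~4.4 of~\cite{KL}. They attribute the second of these to~\cite{LS}. In their paper, $S^*$ is the optimal stripe and $C$ is the region $\mathcal C$, but we will not need either description.

\begin{lemma}[Keevash--Lim]\label{lem::weights}
For $d\ge3$ and all sufficiently large even $n$, there are a sum-free set $S^*\subseteq[0,n]^d$, a set $C\subseteq V$ and a nonnegative function $w$ on $\T$ with the following properties, where
\[
W(v)\ce\sum_{(x,y,z)\in\T}w(x,y,z)\bigl(\one_{x=v}+\one_{y=v}+\one_{z=v}\bigr).
\]
\begin{enumerate}[(1)]
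\item If $w(x,y,z)>0$, then $|S^*_x|+|S^*_y|+|S^*_z|\ge2(n+1)-1$.
\item If $v\in C$, then $W(v)\le1$ and $|S^*_v|=n+1$.
\item $\sum_{v\in V\sm C}|W(v)-1|=O_d(n^{d-2})$.
\end{enumerate}
\end{lemma}

We use only the resulting bound on the value of the program. The main theorem of~\cite{KL} is phrased for sets, so we include the weak duality calculation for functions.

\begin{lemma}\label{lem::LP}
Let $f:V\to\Rs$ satisfy $0\le f\le1$ and $f(x)+f(y)+f(z)\le2$ for all $(x,y,z)\in\T$. Then
\[
n\sum_{v\in V}f(v)\le M+O_d(n^{d-1}).
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. We may also assume that it is even, because replacing $n$ by $n-1$ and restricting $f$ changes the left-hand side by $O_d(n^{d-1})$ and does not increase $M$.

Put $g(v)\ce(n+1)f(v)-|S^*_v|$, so that $|g|\le n+1$. By~(1), we have $g(x)+g(y)+g(z)\le1$ whenever $w(x,y,z)>0$. By~(2), we have $(1-W)g\le0$ on $C$. Therefore
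\[
\sum_{V}g=\sum_VWg+\sum_V(1-W)g\le\sum_{\T}w+(n+1)\sum_{V\sm C}|W-1|.
\]
The right-hand side is $O_d(n^{d-1})$, by~(3) and because $3\sum_\T w=\sum_VW\le|V|+O_d(n^{d-2})$. Finally, $|S^*|\le M+(n+1)^d-n^d$, since $S^*\cap[n]^d$ is sum-free. Hence $(n+1)\sum_Vf=|S^*|+\sum_Vg\le M+O_d(n^{d-1})$.
\end{proof}

\section{Proof of the local occupancy proposition}\label{sec::local}

Fix $0<\lambda\le1$. For $U\subseteq[n]^d$ and $p\in[n]^d$, let $r_U(p)$ be the number of two-element sets $\{a,b\}\subseteq U$ with $a+b=p$. Two different pairs with the same sum are disjoint. Also, $r_S(p)=0$ whenever $p$ is available.

\subsection{A switching estimate}

We first show that a point with few representations in $S$ tends to have few representations in $A$.

\begin{lemma}\label{lem::switch}
For every $p\in[n]^d$ and every integer $k\ge0$,
\[
\lambda^2\,\E\bigl[r_A(p)\one_{r_S(p)\le k}\bigr]\le16(k+1)\,\Pr\bigl(1\le r_S(p)\le k+1\bigr).
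\]
\end{lemma}

\begin{proof}
Fix distinct $a,b\in[n]^d$ with $a+b=p$. To each $S\in\F$ for which $a$ and $b$ are both available, assign the set
\[
S'\ce\bigl(S\sm\{a+b,\,a-b,\,b-a\}\bigr)\cup\{a,b\}.
\]
Since $S\cup\{a\}$ and $S\cup\{b\}$ lie in $\F$, a Schur triple in $S'$ would contain both $a$ and $b$. Its third element would then be $a+b$, $a-b$ or $b-a$, and these were removed. Thus $S'\in\F$.

The only pair with sum $p$ that can be gained is $\{a,b\}$, so $r_{S'}(p)\le r_S(p)+1$. We have $|S'|\le|S|+2$, so $S'$ is at least $\lambda^2$ times as likely as $S$. Moreover, $S$ and $S'$ agree outside $\{a,b,a+b,a-b,b-a\}$, and at most four of these points lie in $[n]^d$. Hence each $S'$ arises from at most $16$ sets $S$. It follows that
\[
\lambda^2\,\Pr\bigl(a,b\in A,\ r_S(p)\le k\bigr)\le16\,\Pr\bigl(a,b\in S,\ r_S(p)\le k+1\bigr).
\]
Summing over all pairs $\{a,b\}$ with sum $p$ gives
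\[
\lambda^2\,\E\bigl[r_A(p)\one_{r_S(p)\le k}\bigr]\le16\,\E\bigl[r_S(p)\one_{r_S(p)\le k+1}\bigr]
\le16(k+1)\,\Pr\bigl(1\le r_S(p)\le k+1\bigr).\qedhere
\]
\end{proof}

\subsection{Completing the local estimate}

By the pigeonhole principle, $r_A$ grows at least linearly along the fiber over $z$, starting from a threshold $\tau$ that depends on the sizes of the other fibers. We compare this growth with Lemma~\ref{lem::switch} for a well-chosen $k$.

\begin{proof}[Proof of Proposition~\ref{prop::local}]
If $z\notin[n]^{d-1}$, then $\varphi(z)=0$ and the left-hand side is at most $2n$. So let $z\in[n]^{d-1}$. Define the positive random variable
\[
\tau\ce2n+2-\frac1{|X|}\sum_{x\in X}\bigl(|A_x|+|A_{z-x}|\bigr),
\]
and for integers $k\ge0$ let
\[
T_k\ce\{t\in[n]:r_S(z,t)\le k\},\qquad u_k\ce\E\bigl[|T_k|-\tau\bigr].
\]
Since $A_z\subseteq T_0$, the left-hand side in the proposition is at most $2n+2+u_0$. It is therefore enough to show that $u_0\le128/(\lambda^2|X|)$. We may assume that $u_0>0$, and then $0<u_0\le u_1\le\dots\le n$.

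Let $t\in[n]$ and $x\in X$. Among the $t-1$ integers $i\in[1,t-1]$, at most $n-|A_x|$ have $(x,i)\notin A$, and at most $n-|A_{z-x}|$ have $(z-x,t-i)\notin A$. Summing over $x\in X$, we find at least $|X|(t-\tau+1)$ ordered pairs of points of $A$ with sum $(z,t)$. At most one of these pairs has equal entries, so
\[
r_A(z,t)\ge\frac{|X|}2\,(t-\tau)_+.
\]
This lower bound is nondecreasing in $t$, and the $j$-th smallest element of $T_k$ is at least $j$. Hence
\[
\sum_{t\in T_k}r_A(z,t)\ge\frac{|X|}2\int_0^{|T_k|}(s-\tau)_+\,\mathrm ds=\frac{|X|}4\bigl(|T_k|-\tau\bigr)_+^2.
\]
We take expectations, using Jensen's inequality on one side and Lemma~\ref{lem::switch} at each point $(z,t)$ on the other. This gives
\[
\frac{\lambda^2|X|}4\,u_k^2\le\lambda^2\,\E\sum_{t\in T_k}r_A(z,t)\le16(k+1)\,\E|T_{k+1}\sm T_0|=16(k+1)(u_{k+1}-u_0).
\]
As $u_0>0$, we conclude that
\begin{equation}\label{equ::recursion}
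\lambda^2|X|\,u_k^2\le64(k+1)\,u_{k+1}\qquad\text{for all }k\ge0.
\end{equation}

The ratios $u_k/(k+1)$ are positive and tend to $0$, so we can choose $k$ for which the ratio is largest. For this $k$ we have $u_{k+1}\le\frac{k+2}{k+1}u_k\le2u_k$, and~\eqref{equ::recursion} yields
\[
u_0\le\frac{u_k}{k+1}\le\frac{128}{\lambda^2|X|}.\qedhere
\]
\end{proof}

\section{Proof of the averaging proposition}\label{sec::average}

We move the three points of a triple in $\T$ by random vectors that preserve the equation $x+y=z$ and all have the same distribution. A single smoothed function then satisfies every constraint, and Lemma~\ref{lem::LP} applies to it directly.

\begin{proof}[Proof of Proposition~\ref{prop::average}]
Let $B\ce[-K,K]^{d-1}$, and choose $(\xi_1,\xi_2,\xi_3)$ uniformly from the triples in $B^3$ with sum zero. This distribution is invariant under permuting the three vectors and under negating all of them. Hence $\xi_1$, $\xi_2$ and $\xi_1+\xi_2=-\xi_3$ are identically distributed. For $v\in V$, define
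\[
\psi(v)\ce\E\,\varphi(v+\xi_1).
\]

Let $(x,y,z)\in\T$. Conditional on $\xi_1+\xi_2=s$, where $s\in B$, the point $x+\xi_1$ is uniform on the set $X\ce x+\bigl(B\cap(s-B)\bigr)$, and $y+\xi_2=(z+s)-(x+\xi_1)$. We have $|X|=\prod_{i=1}^{d-1}(2K+1-|s_i|)\ge K^{d-1}$. Applying~\eqref{equ::hypothesis} to $z+s$ and $X$, and then averaging over $s$, we get
\[
\psi(x)+\psi(y)+\psi(z)=\E\bigl[\varphi(x+\xi_1)+\varphi(y+\xi_2)+\varphi(z+\xi_1+\xi_2)\bigr]\le2n+130K.
\]
Thus $f\ce\psi/(n+65K)$ satisfies the hypotheses of Lemma~\ref{lem::LP}, and
\[
\sum_{v\in V}\psi(v)\le n\sum_{v\in V}f(v)+65K|V|\le M+O_d(Kn^{d-1}).
\]

Finally, the translate $V+\xi_1$ always covers all but at most $(d-1)K(n+1)^{d-2}$ points of $V$. Since $0\le\varphi\le n$, it follows that
\[
\sum_{v\in V}\varphi(v)\le\sum_{v\in V}\psi(v)+(d-1)Kn(n+1)^{d-2}\le M+O_d(Kn^{d-1}).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec::concluding}

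We bounded $|\F|$, so Theorem~\ref{thm::main} remains true if only the solutions of $x+y=z$ with $x\ne y$ are forbidden.

Luo~\cite{Luo} notes that the profile argument does not count sum-free sets of a prescribed size. Inequality~\eqref{equ::partition} gives such a count: for $1\le m\le M/2$, the number of sum-free $m$-element subsets of $[n]^d$ is
\[
\binom Mm\exp\bigl(O_d(nm^{1-2/d})\bigr).
\]
The lower bound $\binom Mm$ is clear. For the upper bound, take $\lambda\ce m/(M-m)\le1$. There are at most $\lambda^{-m}Z(\lambda)$ such sets. The largest term in the expansion of $(1+\lambda)^M$ is $\binom Mm\lambda^m$, so $\lambda^{-m}(1+\lambda)^M\le(M+1)\binom Mm$. The points with odd first coordinate show that $M\ge n^d/2$, whence $\lambda\le4m/n^d$. The error term in~\eqref{equ::partition} is thus $O_d(nm^{1-2/d})$, which also absorbs $\ln(M+1)$. This error is $o(m)$ as soon as $m/n^{d/2}\to\infty$.

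The assumption $d\ge3$ is used twice. For $d=2$, the function $\lambda^{-2/d}$ is not integrable at $0$. Lemma~\ref{lem::LP} also fails there, because $f\equiv2/3$ is feasible while $M([n]^2)=3n^2/5+O(n)$ by~\cite{ER}. The argument therefore does not replace those of Green, Sapozhenko and Ghosal in dimensions one and two.

\begin{thebibliography}{99}

\bibitem{CE}
P.~J. Cameron and P.~Erd\H{o}s.
On the number of sets of integers with various properties.
In \emph{Number Theory (Banff, AB, 1988)}, pages 61--79. de Gruyter, Berlin, 1990.

\bibitem{CFGY}
A.~Chang, L.~Fang, G.~Gao, and C.~Yang.
Independent sets in regular uniform hypergraphs.
arXiv:2611.15486, 2026.

\bibitem{CPST}
E.~Cohen, W.~Perkins, M.~Sarantis, and P.~Tetali.
On the number of independent sets in uniform, regular, linear hypergraphs.
\emph{European J. Combin.}, 99, 2022. arXiv:2001.00653.

\bibitem{DJPR}
E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts.
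Independent sets, matchings, and occupancy fractions.
\emph{J. Lond. Math. Soc. (2)}, 96:47--66, 2017.

\bibitem{ER}
C.~Elsholtz and L.~Rackham.
Maximal sum-free sets of integer lattice grids.
\emph{J. Lond. Math. Soc. (2)}, 95:353--372, 2017.

\bibitem{Gho}
A.~Ghosal.
On the number of sum-free subsets of the square grid.
arXiv:2510.15621, 2025.

\bibitem{Green}
B.~Green.
The Cameron--Erd\H{o}s conjecture.
\emph{Bull. London Math. Soc.}, 36:769--778, 2004.

\bibitem{KL}
P.~Keevash and J.~Lim.
On the largest sum-free subset of the lattice cube.
arXiv:2605.00816, 2026.

\bibitem{LS}
S.~Lepsveridze and Y.~Sun.
Size of the largest sum-free subset of $[n]^3$ and $[n]^4$.
arXiv:2311.18289.

\bibitem{Luo}
H.~Luo.
The number of sum-free subsets of lattice cubes.
arXiv preprint, August 2026.

\bibitem{Sap}
A.~A. Sapozhenko.
The Cameron--Erd\H{o}s conjecture.
\emph{Discrete Math.}, 308:4361--4369, 2008.

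\end{thebibliography}

\end{document}
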